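\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Abstract $d$-Rigidity and Bivariate Splines:\\
Towards Whiteley's Conjecture in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whiteley conjectured that the generic $C_{d-1}^{d-2}$-cofactor matroid is the unique maximal abstract $d$-rigidity matroid. This is known for $d\le3$. We prove it for every $d$ on all graphs of treewidth at most $d+2$, together with a combinatorial rank formula. For $d\ge4$ the generic rigidity matroid already fails to be maximal on this class. For arbitrary graphs we show that the first open case, $d=4$, holds up to one dimension. Our method works in every characteristic. It gives a short proof of the theorems of Clinch, Jackson and Tanigawa for $d=3$ over any field, and hence shows that the generic 3-dimensional rigidity matroid is representable over every infinite field. The full conjecture for $d\ge4$ is not settled here.
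\end{abstract}

\section{Introduction}

A matroid on the edge set of a complete graph $K_n$, $n\ge d+2$, is a \emph{$K_{d+2}$-matroid} if every copy of $K_{d+2}$ is a circuit. By a theorem of Nguyen \cite{N}, those of rank $dn-\binom{d+1}2$ are exactly Graver's \emph{abstract $d$-rigidity matroids} \cite{G}. The standard examples are the generic rigidity matroid $\mathcal R_d$, Kalai's hyperconnectivity matroid, and the generic $C^{d-2}_{d-1}$-cofactor matroid of spline theory. The last of these is defined by a matrix of polynomials with integer coefficients, so it makes sense over any field $\F$. We denote it by $\C_d(\F)$, and its rank function by $r_d$. The classical case is $\F=\R$. We write $M\preceq M'$ if every independent set of $M$ is independent in $M'$.

Graver conjectured that $\mathcal R_d$ is the unique maximal abstract $d$-rigidity matroid, and proved this for $d\le2$. It is false for $d\ge4$, since $K_{d+2,d+2}$ is then dependent in $\mathcal R_d$ and independent in $\C_d(\R)$. Whiteley \cite[Conjecture 11.5.1]{W} proposed that $\C_d(\R)$ is the unique maximal one for all $d$. Clinch, Jackson and Tanigawa proved the case $d=3$ in \cite{CJT1}, and used it in \cite{CJT2} to determine the rank function. To state their formula, call a sequence $(C_1,\dots,C_t)$ of copies of $K_{d+2}$ \emph{proper} if no term is contained in the union of the earlier ones, and put
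\[
\val_d(G)=\min\{|G\cup C_1\cup\dots\cup C_t|-t:\ (C_1,\dots,C_t)\text{ is proper},\ t\ge0\}.
\]
Here and below we identify graphs with their edge sets. They showed that $\val_d$ bounds the rank function of every $K_{d+2}$-matroid from above, and that $\val_3$ is the rank function of $\C_3(\R)$. Jackson and Tanigawa \cite{JT} have recently proved Graver's conjecture for $d=3$, so $\mathcal R_3=\C_3(\R)$.

Much less is known for $d\ge4$. Whiteley showed that 0-extensions, 1-extensions and X-replacements preserve independence in $\C_d(\R)$. These operations handle particular graphs, such as the complete bipartite graphs with a side of size $d+2$; see \cite{W,BT}. Our first result verifies Whiteley's conjecture, in every dimension, on a minor-closed class which contains all of these bipartite graphs.

\begin{theorem}\label{thm:tw}
Let $d\ge3$ and let $\F$ be any field. If $G$ has treewidth at most $d+2$, then $r_d(G)=\val_d(G)$. In particular, $r_M(G)\le r_d(G)$ for every $K_{d+2}$-matroid $M$.
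\end{theorem}

When $d=3$ the same argument needs no restriction on $G$.

\begin{theorem}\label{thm:three}
For every field $\F$, the matroid $\C_3(\F)$ has rank function $\val_3$, and is the unique maximal $K_5$-matroid.
\end{theorem}

In characteristic zero this is the main theorem of \cite{CJT1,CJT2}, and only the proof is new; it does not use the fifty-page argument of \cite{CJT1}. In positive characteristic it has the following consequence. (See \cite{T} for the role of the characteristic in dimension two.)

\begin{corollary}\label{cor:rep}
The generic 3-dimensional rigidity matroid is representable over every infinite field.
\end{corollary}

Our last result applies to all graphs in all dimensions, at the price of a loss in the dimension or in the rank.

\begin{theorem}\label{thm:compare}
Let $d\ge3$ and let $\F$ be any field.
\begin{itemize}
\item[(a)] If $k\ge1$ and $d\ge\max\{k+1,2k-3\}$, then $M\preceq\C_d(\F)$ for every $K_{k+2}$-matroid $M$. In particular, $M\preceq\C_5(\F)$ for every abstract 4-rigidity matroid $M$.
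\item[(b)] For every $K_{d+2}$-matroid $M$ and every graph $G$,
\[
r_M(G)\le\max\Big\{\frac{2d}{d+3},\frac{d+2}{d+1}\Big\}\,r_d(G).
\]
\end{itemize}
\end{theorem}

These theorems fall short of Whiteley's conjecture, which remains open for every $d\ge4$.

The proofs have two ingredients. The first is a residue formula for the constraints which a vertex imposes on its neighbours. It reduces the degeneracies of a vertex of degree $d+2$ to a few quadratic equations. These are the familiar resonance equations of a line arrangement, and their one exceptional solution comes from the non-local resonance component of the braid arrangement; see Falk \cite{F}. We solve them directly. The second ingredient is a descent: a graph which forces one of the relations of the exceptional solution can be made smaller at any vertex of low degree outside a fixed set of $d+2$ vertices. Once the exceptional solution is excluded we find a simplicial vertex, and the passage from simplicial vertices to the rank formula follows \cite{CJT2}.

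Section~\ref{sec:lines} sets up the residue formula. Section~\ref{sec:local} contains the local analysis and Section~\ref{sec:couplings} the descent. Theorems~\ref{thm:tw} and~\ref{thm:three} are proved in Section~\ref{sec:char}, and Theorem~\ref{thm:compare} in Section~\ref{sec:compare}. Section~\ref{sec:problems} lists some open problems.

\section{Cofactor matroids and line arrangements}\label{sec:lines}

Throughout, $d\ge3$ and all graphs have their vertices in a finite set $V$ with $|V|\ge d+2$. For $X\subseteq V$, let $K(X)$ be the set of pairs in $X$. For an edge set $F$, let $V(F)$ be the set of vertices it covers, let $N_F(v)$ be the set of neighbours of $v$, and let $F-v$ be the set of edges not containing $v$. A set in a matroid is \emph{cyclic} if it is a union of circuits, and \emph{connected} if any two of its elements lie in a circuit contained in it.

We use three elementary results from \cite{CJT2}. None of them depends on \cite{CJT1}.

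\begin{lemma}[{\cite[Lemmas 3.3, 4.1 and 5.5]{CJT2}}]\label{lem:cited}
Let $M$ be a matroid on $K(V)$, let $F\subseteq K(V)$ and put $n=|V(F)|$.
\begin{itemize}
\item[(a)] If $M$ is a $K_{k+2}$-matroid, then $r_M(F)\le\val_k(F)$.
\item[(b)] If $M$ is a $K_{k+2}$-matroid and $n\ge k+2$, then $r_M(F)\le kn-\binom{k+1}2$.
\item[(c)] If every circuit of $M$ is a 2-connected graph and $F$ is connected in $M$, then
\[
\sum_{v\in V(F)}\big(r_M(F)-r_M(F-v)\big)\le 2r_M(F)+2-n.
\]
\end{itemize}
\end{lemma}

In \cite{CJT2} the summand in (c) is the least degree of $v$ in a base of $F$, which equals $r_M(F)-r_M(F-v)$.

\paragraph{The matroid.}
Let $\K=\F(s_v,t_v:v\in V)$, where the $s_v,t_v$ are indeterminates. We represent $v$ by the line $y=s_vx+t_v$. For a pair $p=ij$, the lines of $i$ and $j$ meet in a point $(x_p,y_p)$, the \emph{node} of $p$, with $x_p=-(t_i-t_j)/(s_i-s_j)$. Put
\[
\ell_v(p)=y_p-s_vx_p-t_v .
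\]
This is zero only when $v\in p$. The $x_p$ are distinct. Moreover, the nodes of three distinct pairs are collinear only if the pairs have a common vertex. Indeed, if two of the pairs contain $v$ then their nodes span the line of $v$, and three disjoint pairs have independent generic nodes.

Let $P$ be the space of polynomials in $\K[x]$ of degree less than $d$. Define linear functionals on $P^V$ by
\[
\varepsilon_{ij}(f)=f_i(x_{ij})-f_j(x_{ij}).
\]
We write $\spn F$ for the span of the $\varepsilon_{ij}$ with $ij\in F$. The matroid $\C_d=\C_d(\F)$ on $K(V)$ has rank function $r(F)=r_d(F)=\dim\spn F$. Multiplying $\varepsilon_{ij}$ by $(s_i-s_j)^{d-1}$ and changing the signs of alternate coordinates gives the row $ij$ of the $C_{d-1}^{d-2}$-cofactor matrix of the points $(s_v,t_v)$, so this agrees with the usual definition.

Since a polynomial in $P$ can take arbitrary values at $d$ points, we have:
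\begin{equation}\label{eq:zero}
\text{if $z$ has degree at most $d$ in $F$, then each edge at $z$ is a coloop of $F$.}
\end{equation}

\paragraph{A residue formula.}
For $T\subseteq V$ and $p=ij\in K(T)$, put
\[
e^T_p=\frac{\varepsilon_{ij}}{(s_i-s_j)\prod_{k\in T\setminus p}\ell_k(p)} .
\]
This does not depend on the order of $i$ and $j$.

\begin{lemma}\label{lem:residue}
If $|T|=d+2+m$ and $0\le a\le m$, then $\sum_{p\in K(T)}x_p^a\,e_p^T=0$.
\end{lemma}
\begin{proof}
Let $f\in P^V$ and $i\in T$. The rational function
\[
\frac{x^af_i(x)}{\prod_{k\in T-i}\big((s_i-s_k)x+t_i-t_k\big)}
\]
has at most simple poles, and the degree of its denominator exceeds that of its numerator by at least two. Its residues therefore sum to zero. The residue at $x_p$, for $p=ij$, is $x_p^af_i(x_p)/\big((s_i-s_j)\prod_{k\in T\setminus p}\ell_k(p)\big)$. Summing over $i$ gives the identity.
\end{proof}

By Lemma~\ref{lem:residue} and \eqref{eq:zero}, every copy of $K_{d+2}$ is a circuit of $\C_d$. Consequently:
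\begin{equation}\label{eq:clique}
\text{if $z$ has $d$ neighbours in a clique $X$ of $F$, then $K(X+z)\subseteq\cl(F)$.}
\end{equation}
The functionals $\varepsilon_{ij}$ are unchanged when the same polynomial is added to every $f_v$, so we may normalise any one $f_v$ to be zero. It follows that $\spn{F_1}\cap\spn{F_2}=0$ whenever $F_1$ and $F_2$ share at most one vertex. Thus the circuits of $\C_d$ are 2-connected, and all parts of Lemma~\ref{lem:cited} apply to $\C_d$.

For $z\notin N\subseteq V$ with $|N|=d+1+m$ and $m\ge0$, let $A(N,z)$ be the span of the functionals
\begin{equation}\label{eq:eta}
\eta_a=\sum_{p\in K(N)}\frac{x_p^a}{\ell_z(p)}\,e^N_p,\qquad 0\le a\le m.
\end{equation}
These are the constraints which $z$ imposes on $N$.

\begin{lemma}\label{lem:eliminate}
The space $A(N,z)$ has dimension $|N|-d$, and consists of those linear combinations of the $\varepsilon_{iz}$, $i\in N$, which do not depend on $f_z$. If $N=N_F(z)$, then the members of $\spn F$ which do not depend on $f_z$ form the space $\spn{F-z}+A(N,z)$, and this space has dimension $r(F)-d$.
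\end{lemma}
\begin{proof}
The $\varepsilon_{iz}$ are linearly independent, and their restrictions to the coordinate $f_z$ span a space of dimension $d$. So the combinations not depending on $f_z$ form a space of dimension $m+1$. Lemma~\ref{lem:residue} with $T=N+z$ gives $\eta_a=-\sum_{i\in N}x_{iz}^a\,e^T_{iz}$. Hence $\eta_0,\dots,\eta_m$ are such combinations, and they are independent because the $x_{iz}$ are distinct. The second assertion follows from the first.
\end{proof}

\section{Vertices whose deletion lowers the rank by at most \boldmath$d+1$}\label{sec:local}

Let $W$ be a space of functionals on $P^V$, and let a bar denote the image modulo $W$. We say that a set $N$ of $d+2$ vertices is \emph{exceptional modulo $W$} if it contains four vertices, labelled $1,2,3,4$, such that the vectors $g_p=\bar e^N_p$ satisfy the following: $g_p=0$ unless $p\subseteq\{1,2,3,4\}$, the vectors $g_{12}$ and $g_{13}$ are independent, and
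\[
g_{12}=g_{34},\qquad g_{13}=g_{24},\qquad g_{14}=g_{23}=-g_{12}-g_{13}.
\]

\begin{lemma}\label{lem:pencil}
Let $z\notin N$ and $|N|\ge d+1$. Suppose that $W$ is spanned by functionals whose coefficients do not involve $s_z$ or $t_z$. Put $A=A(N,z)$ and $g_p=\bar e^N_p$, and let $U\supseteq\bar A$ be the span of the $g_p$, $p\in K(N)$.
\begin{itemize}
\item[(a)] If $\bar A=0$, then $U=0$.
\item[(b)] Suppose that $|N|=d+2$, $\dim\bar A\le1$ and $U\ne\bar A$. Then either all pairs $p$ with $g_p\ne0$ have a common vertex, or $N$ is exceptional modulo $W$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\K_0=\F(s_v,t_v:v\ne z)$. In a suitable basis of the quotient, all the $g_p$ have coordinates in $\K_0$. The $\ell_z(p)$ are pairwise non-proportional polynomials of degree one in $\K_0[s_z,t_z]$, so their reciprocals are linearly independent over $\K_0$. Hence $\bar\eta_0=0$ forces every $g_p$ to vanish. This proves (a).

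We turn to (b). By (a) and the hypotheses, $\dim U\ge2$. Since $\dim\bar A\le1$,
\[
0=\bar\eta_0\wedge\bar\eta_1=\sum_{\{p,q\}}\frac{(x_q-x_p)\,g_p\wedge g_q}{\ell_z(p)\,\ell_z(q)} .
\]
Fix $p$, multiply by $\ell_z(p)$ and substitute $t_z=y_p-s_zx_p$. Then $\ell_z(q)$ becomes $(x_q-x_p)(\sigma_q-s_z)$, where $\sigma_q\in\K_0$ is the slope of the line through the nodes of $p$ and $q$. We obtain
\[
\sum_{q\ne p}\frac{g_p\wedge g_q}{\sigma_q-s_z}=0 .
\]
Two distinct pairs $q,q'$ give the same slope exactly when $p,q,q'$ have a common vertex. Writing $c_i=\sum_{j\in N-i}g_{ij}$ and collecting terms with the same pole, we find that
\begin{equation}\label{eq:res}
g_p\wedge g_q=0\quad\text{if }p\cap q=\emptyset,\qquad\qquad g_p\wedge c_i=0\quad\text{if }i\in p .
\end{equation}
In particular,
\begin{equation}\label{eq:star}
\text{if $g_{ij}$ and $g_{ik}$ are independent, then $c_i=0$, and $g_p=0$ whenever $p\cap\{i,j,k\}=\emptyset$.}
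\end{equation}
Also $\sum_pg_p=0$, by Lemma~\ref{lem:residue} with $T=N$.

Since $\dim U\ge2$, by \eqref{eq:res} we can label three vertices so that $g_{12}$ and $g_{13}$ are independent. Then $c_1=0$. Suppose that $g_{2i}=g_{3i}=0$ for all $i\notin\{1,2,3\}$. Then \eqref{eq:star} gives $0=\sum_pg_p=c_1+g_{23}=g_{23}$, so every pair with $g_p\ne0$ contains $1$.

By symmetry we may therefore assume that $g_{34}\ne0$ for some fourth vertex. By \eqref{eq:res}, $g_{34}=\mu g_{12}$ with $\mu\ne0$. So $g_{13}$ and $g_{34}$ are independent, and $c_3=0$. Let $i\notin\{1,2,3,4\}$. Then $g_{2i}=g_{4i}=0$ by \eqref{eq:star}, and $g_{1i}$ and $g_{3i}$ are multiples of $g_{12}$ by \eqref{eq:res}. The equations $c_1=c_3=0$ now give
\[
g_{14}\equiv g_{23}\equiv-g_{13}\pmod{g_{12}} .
\]
Thus each of $g_{14},g_{23}$ is independent of $g_{12}$. Since $g_{3i}\wedge g_{14}=g_{1i}\wedge g_{23}=0$, we get $g_{1i}=g_{3i}=0$. Hence $g_p=0$ unless $p\subseteq\{1,2,3,4\}$.

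We now have $g_{14}=-g_{12}-g_{13}$ and $g_{23}=-\mu g_{12}-g_{13}$, and $g_{14}\wedge g_{23}=0$ gives $\mu=1$. Finally $c_2=0$, by \eqref{eq:star} applied to $g_{12}$ and $g_{23}$. So $g_{24}=-g_{12}-g_{23}=g_{13}$, and $N$ is exceptional.
\end{proof}

The next theorem makes no assumption on the degree of $v$.

\begin{theorem}\label{thm:local}
Let $H\subseteq K(V)$, let $F$ be a cyclic flat of $\C_d|_H$, let $v\in V(F)$ and put $N=N_F(v)$. Suppose that $K(N)\subseteq H$ and $r(F)-r(F-v)\le d+1$. Then one of the following holds.
\begin{itemize}
\item[(i)] $K(N)\subseteq F$ and $r(F)=r(F-v)+d$.
\item[(ii)] $|N|=d+2$, the set $N$ is exceptional modulo $\spn{F-v}$, and $r(F)=r(F-v)+d+1$.
\end{itemize}
\end{theorem}
\begin{proof}
We work modulo $W=\spn{F-v}$. By \eqref{eq:zero} we have $|N|\ge d+1$. By Lemma~\ref{lem:eliminate},
\[
\dim\bar A(N,v)=r(F)-r(F-v)-d\le1,
\]
and $A(N',v)\subseteq A(N,v)$ for all $N'\subseteq N$ with $|N'|\ge d+1$. Call a pair $p\in K(N)$ \emph{missing} if $p\notin F$. If $p$ is missing then $\varepsilon_p\notin\spn F$, because $F$ is a flat and $p\in H$. Thus $\bar\varepsilon_p\notin\bar A(N,v)$ for missing pairs, while $\bar\varepsilon_p=0$ for the others. Lemma~\ref{lem:pencil} gives two facts.
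\begin{itemize}
\item If there is a missing pair, then $\bar A(N,v)\ne0$, and so $r(F)=r(F-v)+d+1$.
\item For each $(d+2)$-set $N'\subseteq N$, either some vertex lies in all the missing pairs of $N'$, or $N'$ is exceptional and its missing pairs form a copy of $K_4$.
\end{itemize}

Suppose first that $N$ contains a clique of $F$ of size $d+1$. Extend it to a clique $X$ which is maximal in $N$, and choose $X_0\subseteq X$ with $|X_0|=d$. A vertex $i\in N\setminus X$ is adjacent to $v$ but not to all of $X$. Applying \eqref{eq:clique} to the clique $X+v$, we see that $i$ has at most $d-2$ neighbours in $X$, and so at least two non-neighbours in $X_0$. If there were two such vertices $i,j$, then $X_0+i+j$ would contain two disjoint missing pairs, and all its missing pairs would meet $\{i,j\}$. This contradicts the second fact. If there were exactly one such vertex $i$, then $r(F-vi)=r(F-v)+d<r(F)$ by \eqref{eq:zero}, \eqref{eq:clique} and the first fact, although $F$ is cyclic. Hence $N=X$ and (i) holds.

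Now suppose that $N$ contains no clique of size $d+1$. Then $r(F)=r(F-v)+d+1$, and $|N|\ge d+2$ since $F$ is cyclic. By the second fact every $(d+2)$-subset of $N$ is exceptional. Let $N'$ be one of them, with its missing pairs on $\{1,2,3,4\}$, and suppose that there is a vertex $u\in N\setminus N'$. The missing pairs of $N'-1+u$ form a $K_4$ containing $2,3,4$, whose fourth vertex can only be $u$. Since $d\ge3$, there is a vertex $h\in N'\setminus\{1,2,3,4\}$. Then $N'-h+u$ has more than six missing pairs, a contradiction. Hence $N=N'$ and (ii) holds.
\end{proof}

In case (i) we say that $v$ is a \emph{simplicial vertex} of $F$.

\section{Couplings}\label{sec:couplings}

In case (ii) of Theorem~\ref{thm:local}, the graph $F-v$ forces a relation between two pairs whose coefficients depend only on the lines of $N$. We isolate this property. A \emph{coupling} is a pair $(Y,T)$, where $Y\subseteq K(V)$ and $T$ is a set of $d+2$ vertices, such that for some distinct $1,2,3,4\in T$:
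\begin{itemize}
\item[(C1)] the functional $\varphi=e^T_{12}-e^T_{34}$ lies in $\spn Y$;
\item[(C2)] $\varepsilon_{12}$ and $\varepsilon_{13}$ are linearly independent modulo $\spn Y$.
\end{itemize}
If $T$ is exceptional modulo $\spn Y$, then $(Y,T)$ is a coupling. In any coupling, none of the pairs $12,13,34$ belongs to $Y$.

\begin{lemma}\label{lem:outside}
If $(Y,T)$ is a coupling, then $V(Y)\not\subseteq T$.
\end{lemma}
\begin{proof}
Otherwise (C1) would give a nontrivial linear dependence on $K(T)-13$. But $K(T)$ is a circuit.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $(Y,T)$ be a coupling, let $z\in V(Y)\setminus T$, and suppose that $N=N_Y(z)$ has at most $d+2$ elements. Then there is a coupling $(Y',T')$ with $|Y'|<|Y|$, $Y'\subseteq Y\cup K(N)$ and $T'\in\{T,N\}$.
\end{lemma}
\begin{proof}
Any set $Y'$ with $\varphi\in\spn{Y'}\subseteq\spn Y$ gives a coupling $(Y',T)$. So we may assume that $\varphi\notin\spn{Y-e}$ for all $e\in Y$. In particular $Y$ is independent, and $\varphi$ does not lie in $W_0=\spn{Y-z}$.

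Since $z\notin T$, the functional $\varphi$ does not depend on $f_z$, and its coefficients do not involve $s_z$ or $t_z$. No nonzero combination of at most $d$ of the $\varepsilon_{iz}$ is free of $f_z$, so $|N|\ge d+1$. Put $A=A(N,z)$. Lemma~\ref{lem:eliminate} gives $\varphi\in W_0+A$. We apply Lemma~\ref{lem:pencil}, with its notation, to
\[
W=W_0+\K\varphi .
\]
We have $W+A=W_0+A\subseteq\spn Y$. Also $A\cap W\ne0$, so $\dim\bar A\le|N|-d-1$. By Lemma~\ref{lem:pencil} there are three cases. In each of them $Y'$ will consist of $Y-z$ and at most two pairs from $K(N)$, so that $|Y'|<|Y|$.

\smallskip\noindent\emph{Case 1: $U=\bar A$.} This includes the case $|N|=d+1$. We have $W_0+\spn{K(N)}=W_0+A$, and $\dim A\le2$. Hence adding at most two pairs of $K(N)$ to $Y-z$ gives a set $Y'$ with $\spn{Y'}=W_0+A$. Then $(Y',T)$ is a coupling.

\smallskip\noindent\emph{Case 2: $|N|=d+2$, and some $i\in N$ lies in every pair $p$ with $g_p\ne0$.} Then $\spn{K(N-i)}\subseteq W$. If $\spn{K(N-i)}\subseteq W_0$, then $0\ne A(N-i,z)\subseteq W_0$, which contradicts the independence of $Y$. So $\varepsilon_p\in W\setminus W_0$ for some $p\in K(N-i)$. The set $Y'=(Y-z)+p$ has $\spn{Y'}=W$, and $(Y',T)$ is a coupling.

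\smallskip\noindent\emph{Case 3: $N$ is exceptional modulo $W$.} The four distinguished vertices of $N$ carry three perfect matchings $\{p_a,q_a\}$, $a=1,2,3$. We have $e^N_{p_a}-e^N_{q_a}\in W$, and any two of the three vectors $g_{p_a}$ form a basis of $U$. If $e^N_{p_a}-e^N_{q_a}\in W_0$ for some $a$, then $(Y-z,N)$ is a coupling. So we may assume that, for each $a$, the set $Y_a=(Y-z)+p_a+q_a$ satisfies
\[
\spn{Y_a}=W+\K e^N_{p_a} .
\]
In particular $(Y_a,T)$ satisfies (C1).

Let $L$ be the span of $\bar\varepsilon_{12}$ and $\bar\varepsilon_{13}$, where the labels refer to $T$. By (C2) for $Y$, we have $\dim L=2$ and $L\cap\bar A=0$. On the other hand $0\ne\bar A\subseteq U$, by Lemma~\ref{lem:pencil}(a). Thus $U\not\subseteq L$, and $g_{p_a}\notin L$ for some $a$. For this $a$ the pair $(Y_a,T)$ also satisfies (C2).
\end{proof}

A graph has treewidth at most $d+2$ exactly when it is contained in a chordal graph whose cliques have at most $d+3$ vertices. We shall use Dirac's lemma \cite{D}: a chordal graph is either complete, or has two non-adjacent vertices each of whose neighbourhoods is a clique.

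\begin{proposition}\label{prop:none}
Suppose that either
\begin{itemize}
\item[(a)] $H$ is a chordal graph whose cliques have at most $d+3$ vertices, or
\item[(b)] $d=3$ and $H=K(V)$.
\end{itemize}
Then there is no coupling $(Y,T)$ with $Y\cup K(T)\subseteq H$.
\end{proposition}
\begin{proof}
Suppose otherwise, and choose such a coupling with $|Y|$ as small as possible.

(a) The subgraph $H'$ of $H$ induced by $V(Y)\cup T$ is chordal. By Lemma~\ref{lem:outside} it has a vertex outside the clique $T$. By Dirac's lemma it has a vertex $z\notin T$ whose neighbourhood in $H'$ is a clique. Thus $N_Y(z)$ is a clique of $H$ with at most $d+2$ vertices. Lemma~\ref{lem:descent} gives a smaller coupling $(Y',T')$ with $Y'\cup K(T')\subseteq H$, a contradiction.

(b) By minimality $Y$ is independent, and every edge of $Y$ has a nonzero coefficient in the expression for $\varphi$. Hence $C=Y\cup\{12,34\}$ has no coloops, and its minimum degree is at least four by \eqref{eq:zero}. By Lemma~\ref{lem:descent}, each vertex of $C$ outside the 5-set $T$ has degree at least six. With $n=|V(C)|\ge5$, this gives $2|C|\ge6n-10$. However, $Y\cup\{12,13\}$ is an independent subset of $K(V(C))$ by (C2), and it has the same size as $C$. Lemma~\ref{lem:cited}(b) gives $|C|\le3n-6$, a contradiction.
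\end{proof}

\section{Combinatorial characterization}\label{sec:char}

\begin{lemma}\label{lem:simplicial}
Let $d$ and $H$ be as in Proposition~\ref{prop:none}(a) or (b). Then every connected flat $F$ of $\C_d|_H$ with at least two edges has a simplicial vertex.
\end{lemma}
\begin{proof}
The flat $F$ is cyclic. In case (a), choose a vertex $v$ whose neighbourhood in $H[V(F)]$ is a clique. Then $K(N_F(v))\subseteq H$ and $r(F)-r(F-v)\le|N_F(v)|-1\le d+1$.

In case (b), put $n=|V(F)|$. By Lemma~\ref{lem:cited}(b) and (c),
\[
\sum_{v\in V(F)}\big(r(F)-r(F-v)\big)\le2(3n-6)+2-n<5n .
\]
So again some vertex $v$ has $r(F)-r(F-v)\le d+1$.

In both cases Theorem~\ref{thm:local} applies to $v$. Its second outcome would give a coupling $(F-v,N_F(v))$ within $H$, which Proposition~\ref{prop:none} excludes.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tw} and~\ref{thm:three}]
Let $d$ and $H$ be as in Proposition~\ref{prop:none}(a) or (b). We show by induction on $|F|$ that every flat $F$ of $\C_d|_H$ contains a proper sequence of $|F|-r(F)$ copies of $K_{d+2}$.

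If $|F|\le1$, take the empty sequence. If $F$ is not connected, its components are disjoint flats whose ranks sum to $r(F)$, and we concatenate their sequences. Otherwise Lemma~\ref{lem:simplicial} gives a simplicial vertex $v$. Put $N=N_F(v)$. The set $F-v$ is a flat by \eqref{eq:zero}, and has rank $r(F)-d$. Take a sequence for $F-v$, choose a $d$-set $N_0\subseteq N$, and append the copies $K(N_0+v+i)$ for $i\in N\setminus N_0$. Each of these lies in $F$ and contains a new edge $vi$. The resulting proper sequence has length
\[
|F-v|-r(F-v)+|N|-d=|F|-r(F).
\]

Now let $G\subseteq H$, and let $(C_1,\dots,C_t)$ be such a sequence for the closure $F$ of $G$ in $\C_d|_H$. Then
\[
\val_d(G)\le|G\cup C_1\cup\dots\cup C_t|-t\le|F|-t=r(F)=r(G).
\]
Lemma~\ref{lem:cited}(a) gives the reverse inequality. It also gives $r_M(G)\le\val_d(G)=r(G)$ for every $K_{d+2}$-matroid $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rep}]
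Jackson and Tanigawa \cite{JT} proved that $\mathcal R_3$ is the unique maximal abstract 3-rigidity matroid. Since $\C_3(\R)$ is an abstract 3-rigidity matroid \cite{W} and $\mathcal R_3$ is a $K_5$-matroid, Theorem~\ref{thm:three} gives $\mathcal R_3=\C_3(\R)=\C_3(\F)$ for every field $\F$. If $\F$ is infinite, we can give the $s_v,t_v$ values in $\F$ at which all the nonzero minors of the cofactor matrix remain nonzero.
\end{proof}

\section{Comparison on arbitrary graphs}\label{sec:compare}

When some loss is allowed, the exceptional case of Theorem~\ref{thm:local} does not have to be excluded.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We treat both parts together. In (a) put $\lambda=1$. In (b) put $k=d$, and let $\lambda$ be the maximum in the statement. In both cases $M$ is a $K_{k+2}$-matroid, $k\le d$, $\lambda\ge1$ and $\lambda\ge2k/(d+3)$. We prove by induction on $r(F)$ that $r_M(F)\le\lambda r(F)$ for all $F\subseteq K(V)$.

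We may assume that $F$ is a flat of $\C_d$. Since $r$ is additive over the components of $F$ and $r_M$ is subadditive, we may assume that $F$ is connected in $\C_d$. The inequality is clear when $|F|\le1$, so we may also assume that $F$ is cyclic and nonempty. Then $n=|V(F)|\ge d+2$.

Suppose that $r(F)-r(F-v)\ge d+2$ for all $v\in V(F)$. Lemma~\ref{lem:cited}(c) gives $r(F)\ge\frac12(d+3)n-1$. By Lemma~\ref{lem:cited}(b),
\[
\lambda r(F)\ge kn-\frac{2k}{d+3}\ge kn-\binom{k+1}2\ge r_M(F).
\]

Otherwise Theorem~\ref{thm:local}, with $H=K(V)$, applies to some vertex $v$. Put $N=N_F(v)$ and $F'=(F-v)\cup K(N)$. As $M$ is a $K_{k+2}$-matroid, $F'$ together with any $k$ edges of $F$ at $v$ spans $F$ in $M$. Thus
\begin{equation}\label{eq:cone}
r_M(F)\le r_M(F')+k .
\end{equation}
If $v$ is simplicial, then $r(F')=r(F)-d$. Induction and \eqref{eq:cone} give $r_M(F)\le\lambda(r(F)-d)+k\le\lambda r(F)$.

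It remains to consider the case when $N$ is exceptional modulo $\spn{F-v}$. Then $r(F')=r(F-v)+2=r(F)-d+1$. In (a), induction and \eqref{eq:cone} give
\[
r_M(F)\le r(F)-d+1+k\le r(F).
\]
In (b) we apply induction to $F-v$ and use $|N|=d+2$ to get
\[
r_M(F)\le r_M(F-v)+d+2\le\lambda\big(r(F)-d-1\big)+d+2\le\lambda r(F).\qedhere
\]
\end{proof}

For example, every graph which is independent in $\mathcal R_4$ is independent in the generic $C_4^3$-cofactor matroid. Also, the $C_3^2$-cofactor rank of any graph is at least five sixths of its rank in any abstract 4-rigidity matroid.

\section{Problems and Remarks}\label{sec:problems}

\begin{enumerate}
\item Do couplings exist for some $d\ge4$? By Lemma~\ref{lem:descent}, in a coupling $(Y,T)$ with the fewest edges, every vertex of $Y$ outside $T$ has degree at least $d+3$. If there are no couplings, then Theorem~\ref{thm:local} shows that deleting a non-simplicial vertex from a cyclic flat of $\C_d$ always lowers the rank by at least $d+2$.

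\item When $d=4$, Lemma~\ref{lem:cited} only provides a vertex with $r(F)-r(F-v)\le d+2$. To prove Whiteley's conjecture in this dimension by our method, one would need versions of Lemmas~\ref{lem:pencil} and~\ref{lem:descent} for $|N|=d+3$ and $\dim\bar A\le2$. We have not obtained them.

\item Theorems~\ref{thm:tw} and~\ref{thm:three} show that $r_d(G)$ does not depend on $\F$ when $d=3$, or when $G$ has treewidth at most $d+2$. Is $\C_d(\F)$ independent of $\F$ for all $d$?
\end{enumerate}

\begin{thebibliography}{10}

\bibitem{BT} D.~Bulavka and M.~Tancer, Maximal matroids and counterexamples, arXiv:2606.14663, 2026.

\bibitem{CJT1} K.~Clinch, B.~Jackson and S.~Tanigawa, Abstract 3-rigidity and bivariate $C_2^1$-splines I: Whiteley's maximality conjecture, \emph{Discrete Analysis} 2022:2.

\bibitem{CJT2} K.~Clinch, B.~Jackson and S.~Tanigawa, Abstract 3-rigidity and bivariate $C_2^1$-splines II: Combinatorial characterization, \emph{Discrete Analysis} 2022:3.

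\bibitem{D} G.~A.~Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem. Univ. Hamburg} 25 (1961), 71--76.

\bibitem{F} M.~Falk, Arrangements and cohomology, \emph{Ann. Comb.} 1 (1997), 135--157.

\bibitem{G} J.~E.~Graver, Rigidity matroids, \emph{SIAM J. Discrete Math.} 4 (1991), 355--368.

\bibitem{JT} B.~Jackson and S.~Tanigawa, A proof of Graver's maximality conjecture, arXiv:2612.32313, 2026.

\bibitem{N} V.-H.~Nguyen, On abstract rigidity matroids, \emph{SIAM J. Discrete Math.} 24 (2010), 363--369.

\bibitem{T} M.~Tyomkyn, Linear matroid products: a synthetic approach, arXiv:2609.16747, 2026.

\bibitem{W} W.~Whiteley, Some matroids from discrete applied geometry, in \emph{Matroid Theory}, Contemp. Math. 197, Amer. Math. Soc., 1996, 171--311.

\end{thebibliography}

\end{document}
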